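\documentclass[amsmath,amssymb,prd,nofootinbib]{revtex4}
\usepackage{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Lie}{\pounds}
\newcommand{\ES}{E_{\rm Schott}}
\newcommand{\LS}{L_{\rm Schott}}

\begin{document}

\title{Post--adiabatic energy balance for E(I)MRIs: the Schott terms in the strong field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the energy and angular momentum that obey the flux--balance laws of an extreme or intermediate mass ratio inspiral at first post--adiabatic order. We consider quasi--circular and eccentric motion of a nonspinning particle around a Schwarzschild black hole, and derive the Bondi mass and angular momentum through second order in the mass ratio, within the multiscale expansion. They equal the first--law values, on which current waveform models rely, plus Schott terms that we give in closed form in terms of first--order wave amplitudes. For quasi--circular orbits the Schott energy is the sum over modes of the flux times the group delay. The result involves no weak--field approximation, and it reproduces the known fourth post--Newtonian (4PN) Schott energy. We show that evaluating the first--law energy at the frequency of the dominant wave mode, which is correct at 4PN order, fails at 5PN order. We give the missing terms through 6.5PN order and the dephasing that they cause.
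\end{abstract}

\maketitle

Extreme and intermediate mass ratio inspirals, E(I)MRIs, are among the main targets of gravitational--wave detectors in space. A body of mass $\mu$ completes of order $1/\eps$ orbits close to a black hole of mass $M$, where $\eps=\mu/M$. To read the geometry of the hole from the signal, one needs its phase through order $\eps^0$, the first post--adiabatic (1PA) order \cite{HF}.

At leading order the inspiral follows from equating the loss of geodesic energy to the radiated flux. Burko and Lackeos \cite{BL} integrated the first--order Lorenz--gauge self force along a quasi--circular orbit with $\eps=10^{-2}$. They found that its conservative piece shifts the phase by $8.4\pm0.4$ rad relative to energy balance, between $r=10M$ and the vicinity of the innermost stable circular orbit (ISCO). Second--order dissipation contributes at the same order \cite{HF}. The present 1PA models \cite{Wardell,Mathews} include both effects by returning to energy balance. They combine the second--order flux \cite{flux} with the binding energy given by the first law of binary mechanics \cite{firstlaw}. That energy is the value of the conservative Hamiltonian \cite{Lewis}, and it is now available for eccentric orbits as well \cite{TNP}.

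The flux, however, drains the Bondi mass, and the Bondi binding energy is not the first--law energy. A small difference was seen numerically in \cite{Ebind}. Trestini \cite{Trestini} showed that a difference, a Schott term, is present at 4PN order, and computed it at that order. In the strong field it remains an uncertainty of the 1PA models \cite{Lewis,Rahman}. We determine it here. Our tool is the Noether--charge identity \cite{IW}, which was applied to helically symmetric binaries in \cite{helical}; we keep its radiative boundary terms. A link between Schott terms and the Wald--Zoupas charges \cite{WZ} is announced in \cite{Trestini}, and work on energy balance and the first law is listed as in preparation in \cite{Mathews}. We have not seen that work, and it may overlap with ours.

We consider a nonspinning particle on a stable bound equatorial orbit. The background is a Schwarzschild metric $g^{(0)}$ of mass $M_0$. The hole's actual mass $M$ and spin $S$ evolve, with $M-M_0$ and $S$ of order $\eps$. We set $G=c=1$. Our time coordinate $s$ equals the advanced time $v$ near the horizon, the Schwarzschild time $t$ near the orbit, and the retarded time $u$ near null infinity. A dot denotes $d/ds$. We work order by order in $\eps$ and assume the standard framework of second--order self--force theory, in the following form.

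(i) The metric has a multiscale expansion \cite{MP,Lewis}, $g=g^{(0)}+h+h^{(2)}+O(\eps^3)$, symmetric about the equatorial plane. It depends on $s$ only through periodic phases $\psi^A$, $A=r,\phi$, and slow variables, with
\begin{equation}
\dot\psi^A=\Omega^A,\qquad \dot\Omega^A=O(\eps),\qquad \dot M,\ \dot S=O(\eps^2).
\label{slow}
\end{equation}
The rates do not depend on the phases, and $\psi^\phi$ enters only through $\phi-\psi^\phi$. At geodesic order, periastron occurs at $\psi^r=0$, and the particle's azimuth there is $\psi^\phi$. For a quasi--circular orbit $\psi^r$ and $\Omega^r$ are absent. The field $h$ may include a slowly growing axisymmetric pure--gauge part, which describes memory. We exclude resonances and the isofrequency curve, on which the $\Omega^A$ fail to label orbits.

(ii) The expansion is regular at the event horizon, holds in a Bondi gauge up to null infinity, and may be differentiated with respect to its parameters.

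(iii) Near the particle the gauge is smoothly related to the Lorenz gauge. The metric there is known to have the form \cite{local,UP}
\begin{equation}
g=\tilde g+h^{\rm S}+h^{\rm SS}+O(\eps^3).
\label{split}
\end{equation}
Here $\tilde g$ is a smooth vacuum metric, and the worldline is a geodesic of $\tilde g$, with proper time $\tilde\tau$ and momentum $p_\alpha=\mu\tilde u_\alpha$. The field $h^{\rm S}$ solves the Einstein equation linearized about $\tilde g$, with the source $T^{\alpha\beta}=\mu\int\tilde u^\alpha\tilde u^\beta\delta^4(x-x_p)\,d\tilde\tau/\sqrt{-\tilde g}$. The field $h^{\rm SS}\propto\mu^2$ cancels the terms quadratic in $h^{\rm S}$ in the Einstein tensor, off the worldline. Let $y^i=x^i-x_p^i$. The local expansion of $h^{\rm S}$ consists of terms $P(y)\varrho^{-2n-1}$, and that of $h^{\rm SS}$ of terms $P(y)\varrho^{-2n}(\ln\varrho)^j$, where $P$ is a polynomial and $\varrho^2$ is a positive quadratic form in $y$.

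We need $M$ and $S$ through order $\eps^2$, so we must define them with care. Place the event horizon at $\rho\equiv r-2M_0=0$, and let $q_{IJ}$ be the metric of its cuts, with derivative $D_I$. To first order the generator is $\partial_v+V^I\partial_I$ and its inaffinity is $\kappa=\kappa_0+\kappa_1$, where $\kappa_0=1/(4M_0)$. The expansion $\vartheta$ and shear $\sigma_{IJ}$ are the trace and trace--free part of $\frac12\partial_vq_{IJ}+D_{(I}V_{J)}$. With $\alpha_I$ the rotation one--form, the linearized Raychaudhuri and Damour equations are \cite{GJ}
\begin{equation}
\partial_v\vartheta=\kappa_0\vartheta,\qquad
\partial_v\alpha_I=D_I(\kappa_1+\vartheta/2)-D^J\sigma_{IJ}.
\label{RD}
\end{equation}
Call a first--order field removable if it is the $v$ derivative of a field periodic in the phases. A periodic gauge vector $\xi$ tangent to the horizon changes $V^I$ by $\partial_v\xi^I$ and $\kappa_1$ by $\partial_v(\partial_v+\kappa_0)\xi^v$, up to signs. It can therefore eliminate their removable parts.

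The only solution of the first equation in (\ref{RD}) that is periodic in the phases is $\vartheta=0$. Thus $\vartheta=O(\eps^2)$, and the gradient part of $V$ is removable. The curl and the divergence of the second equation then show that the $\ell\ge2$ curl part of $V$ and the $\ell\ge1$ part of $\kappa_1$ are removable. By reflection symmetry, what remains is a rotation about the polar axis and the monopole of $\kappa_1$. These do not depend on $\psi^\phi$, so their oscillating parts are removable too. We may thus take $V=\Omega_H\partial_\phi$, with $\Omega_H$ and $\kappa_1$ independent of angles and phases. We extend the coordinates off the horizon along transverse null geodesics. After the rotation $\phi\to\phi-\Omega_Hv$ and a further coordinate change of order $\eps^2$, the metric near a given cut takes the Gaussian null form
\begin{equation}
g=-2\rho\,[\kappa+O(\rho)]\,dv^2+2\,dv\,d\rho+2\rho\,\beta_I\,dv\,dx^I+q_{IJ}\,dx^Idx^J .
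\label{GNC}
\end{equation}
Let $\av{\cdot}$ denote the average over the phases. We define $S$ as the averaged Komar angular momentum of a cut with respect to $\partial_\phi$. With $A$ the area of the cut, we set
\begin{equation}
{\cal A}=\av{A-\dot A/\kappa_0},\qquad M^2=\frac{\cal A}{16\pi}+\frac{4\pi S^2}{\cal A}.
\label{mass}
\end{equation}
The combination $A-\dot A/\kappa_0$ is the one that enters the dynamical entropy of \cite{HWZ}.

Two sets of first--order data enter the result. The first is the redshift $z=d\tilde\tau/dt$. At fixed frequencies $\av z=z_0+(\mu/M)z_1+O(\eps^2)$. Here $z_0(\Omega^A,M,S)$ is the Kerr geodesic value, needed only to linear order in $S$, and $z_1(M\Omega^A)$ is the Detweiler--Barack--Sago invariant \cite{redshift}. The first--law energy and angular momentum are \cite{firstlaw,TNP}
\begin{equation}
{\cal E}={\cal G}-\Omega^A\partial_A{\cal G},\qquad
{\cal L}=-\frac{\partial{\cal G}}{\partial\Omega^\phi},\qquad
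{\cal G}=\mu z_0+\frac{\mu^2}{2M}z_1 ,
\label{FL}
\end{equation}
where $\partial_A=\partial/\partial\Omega^A$.

The second set is the wave amplitudes. Let $C_{IJ}$ be the Bondi shear, and let $2M_0c_{IJ}$ be the trace--free perturbation of $q_{IJ}$. Indices on both are raised with the unit--sphere metric, whose complex dyad is $m^I$. At first order
\begin{equation}
\left\{\begin{array}{c}C_{IJ}\\ c_{IJ}\end{array}\right\}\bar m^I\bar m^J
=\sum_{\ell mn}\left\{\begin{array}{c}Z^\infty_{\ell mn}\\ Z^H_{\ell mn}\end{array}\right\}
e^{-i(m\psi^\phi+n\psi^r)}\,{}_{-2}Y_{\ell m}.
\label{modes}
\end{equation}
The upper line is $r(h_+-ih_\times)$. The oscillating modes on both lines are proportional to $\mu$ and follow from the first--order Teukolsky equation. Let $a$ run over all of them, at infinity and at the horizon, and define
\begin{equation}
Z_a=|Z_a|e^{i\chi_a},\qquad \omega_a=m\Omega^\phi+n\Omega^r,\qquad
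N_a=\frac{\omega_a|Z_a|^2}{16\pi},\qquad F_a=\omega_aN_a .
\end{equation}
Then $F_a$ is the energy flux in the mode. The product $N_a\,d\chi_a=\omega_a\,{\rm Im}(\bar Z_a\,dZ_a)/16\pi$ is regular even where $Z_a$ vanishes.

We shall show that, under (i)--(iii), the Bondi mass and angular momentum are
\begin{equation}
\av{M_B}=M+{\cal E}+\ES+O(\eps^3),\qquad
\av{J_B}=S+{\cal L}+\LS+O(\eps^3),
\label{main}
\end{equation}
where
\begin{equation}
\ES=\sum_aN_a\,\Omega^A\partial_A\chi_a,\qquad
\LS=\sum_aN_a\frac{\partial\chi_a}{\partial\Omega^\phi}.
\label{schott}
\end{equation}
For a quasi--circular orbit, with $\Omega\equiv\Omega^\phi$, this reads
\begin{equation}
\ES=\Omega\LS=\sum_aF_a\tau_a,\qquad \tau_a=\frac1m\frac{d\chi_a}{d\Omega}.
\label{circ}
\end{equation}
The time $\tau_a$ is a group delay, like the Wigner--Smith delay of scattering theory \cite{delay}. The Schott energy can therefore be read as energy in transit between the orbit and the two boundaries.

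We start the derivation from an identity that holds for any family of metrics and any fixed vector field $\xi$ \cite{IW}. Define the densities
\begin{equation}
\theta^\alpha=\frac{\sqrt{-g}}{16\pi}\left(g^{\beta\gamma}\delta\Gamma^\alpha_{\beta\gamma}-g^{\alpha\beta}\delta\Gamma^\gamma_{\gamma\beta}\right),\qquad
Q_\xi^{\alpha\beta}=\frac{\sqrt{-g}}{8\pi}\nabla^{[\beta}\xi^{\alpha]},\qquad
K_\xi^{\alpha\beta}[\delta g]=\delta Q_\xi^{\alpha\beta}+2\xi^{[\alpha}\theta^{\beta]},
\end{equation}
and the antisymmetric bilinear current $w^\alpha(\delta_1g,\delta_2g)=\delta_1\theta^\alpha(\delta_2g)-\delta_2\theta^\alpha(\delta_1g)$. Then
\begin{equation}
\partial_\beta K_\xi^{\alpha\beta}=w^\alpha(\delta g,\Lie_\xi g)
-\frac1{8\pi}\delta\left(\sqrt{-g}\,G^\alpha{}_\beta\,\xi^\beta\right)
+\frac1{16\pi}\xi^\alpha\sqrt{-g}\,G^{\beta\gamma}\delta g_{\beta\gamma}.
\label{IWid}
\end{equation}
We label inspirals by their phases and slow variables at $s=0$. We take $\delta$ to be either $\mu\,\partial/\partial\mu$ or one of the $\partial_A$, with the phases, $M$, $S$ and the memory held fixed. In each case $\delta g=O(\eps)$. For $\xi$ we take $k=\partial_s+\Omega^\phi\partial_\phi$, whose coefficient is frozen at $s=0$ and is not varied. A prime denotes $\partial/\partial\psi^r$. By (i), near $s=0$,
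\begin{equation}
\Lie_kg=\Omega^rh'+O(\eps^2),\qquad
w^\alpha(\delta g,\Lie_kg)=\Omega^rw^\alpha(\delta h,h')+O(\eps^3),
\label{bulk}
\end{equation}
where the last current is evaluated on $g^{(0)}$. We integrate the $s$ component of (\ref{IWid}) over the slice $s=0$, and treat in turn the particle, the bulk, null infinity and the horizon.

Near the particle we insert (\ref{split}) and sort the terms by their order in the singular field, counting $h^{\rm SS}$ as quadratic. Since (\ref{IWid}) holds off shell, it holds at each of these orders separately. At orders zero and one it is an identity between ordinary distributions, with $G^{\alpha\beta}=8\pi T^{\alpha\beta}$.

At order two the Einstein terms vanish off the worldline. Every other term is a sum of expressions $P(y)\varrho^{-2n}(\ln\varrho)^j$. Indeed, this class contains the products of two fields of the type of $h^{\rm S}$, and it is closed under derivatives and under $\delta$. In this class a term of degree $d$ in $y$ has parity $(-1)^d$ under $y\to-y$. We cut out the ball $|y|<R$ and take the finite part of the integral as $R\to0$. A surface term $\oint f\,n_i\,dS$ could have a finite part only through the terms of $f$ of degree $-2$. These are even, so their integral against the normal $n_i$ vanishes. Hence order two contributes nothing at the particle. Moving the center of the ball produces surface terms of the same kind, so the finite part also commutes with $\delta$ and with $\partial/\partial\psi^r$. Volume integrals below are understood in this sense.

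Write $K_\infty$ and $K_H$ for the integrals of $K_k^{sr}$ over the two ends of the slice, and let $H=-p_\alpha k^\alpha$. We have obtained
\begin{equation}
K_\infty-K_H=\Omega^r\!\int w^s(\delta h,h')\,d^3x+\delta H+\tfrac12\mu z\,\tilde u^\alpha\tilde u^\beta\delta\tilde g_{\alpha\beta}+O(\eps^3).
\label{stokes}
\end{equation}
As a function of $x_p^i$ and $p_i$, $H$ is the Hamiltonian for geodesic motion in $\tilde g$, in coordinates that rotate with $k$. The Lagrangian is $-\mu z$. Thus $\partial H/\partial\mu=z$, and a change of metric at fixed $x_p^i$ and $p_i$ changes $H$ by $-\frac12\mu z\,\tilde u^\alpha\tilde u^\beta\delta\tilde g_{\alpha\beta}$. In the rotating coordinates the time derivative of $x_p^i$ and $p_i$ is given by $\Omega^r\partial/\partial\psi^r+\dot\Omega^B\partial_B+O(\eps^2)$. Hamilton's equations therefore give
\begin{equation}
\delta H+\tfrac12\mu z\,\tilde u^\alpha\tilde u^\beta\delta\tilde g_{\alpha\beta}
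=z\,\delta\mu+\Omega^r\left(\delta p_i\,x_p^{i\,\prime}-p_i'\,\delta x_p^i\right)
+\dot\Omega^B\left(\delta p_i\,\partial_Bx_p^i-\partial_Bp_i\,\delta x_p^i\right)+O(\eps^3).
\label{ham}
\end{equation}
The last bracket is needed only at geodesic order. At that order $r_p$ and $p_\phi$ are even in $\psi^r$, while $p_r$ and $\phi_p-\psi^\phi$ are odd. The bracket is then odd, and its average vanishes.

The terms proportional to $\Omega^r$ average to a total variation. Define
\begin{equation}
I=\av{p_i\,x_p^{i\,\prime}}+\frac12\left\langle\int w^s(h,h')\,d^3x\right\rangle .
\end{equation}
Integration by parts in $\psi^r$ gives $\av{p_i\,\delta x_p^{i\,\prime}}=-\av{p_i'\,\delta x_p^i}$. Together with the antisymmetry of $w^s$, it also gives $\av{\int w^s(h,\delta h')}=\av{\int w^s(\delta h,h')}$. The average of (\ref{stokes}) is therefore
\begin{equation}
\av{K_\infty-K_H}=\av z\,\delta\mu+\Omega^r\delta I+O(\eps^3).
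\label{avg}
\end{equation}
We shall not need to evaluate $I$. We use only that it vanishes when $\mu=0$. For a quasi--circular orbit it is absent.

At null infinity we use the known limit \cite{WZ,BT}
\begin{equation}
K_\infty=\delta M_B-\Omega^\phi\delta J_B+\frac1{32\pi}\oint\dot C^{IJ}\delta C_{IJ},
\end{equation}
where the integral is over the unit sphere. The last term is a product of two perturbations, so the first--order shear (\ref{modes}) suffices. Cross terms between different modes vanish on integration and averaging, and the nonoscillating part drops out. This leaves
\begin{equation}
\frac1{32\pi}\left\langle\oint\dot C^{IJ}\delta C_{IJ}\right\rangle
=\frac1{16\pi}\sum_{a\in\infty}{\rm Re}\left(i\omega_a\bar Z_a\,\delta Z_a\right)
=-\sum_{a\in\infty}N_a\,\delta\chi_a ,
\label{scri}
\end{equation}
up to $O(\eps^3)$.

At the horizon we first check that we may use the coordinates (\ref{GNC}). The transformation to them depends on the parameters, so it adds $\Lie_\zeta g$ to $\delta g$, with $\zeta=\pm v\,\delta\Omega_H\,\partial_\phi+O(\eps^2)$. In vacuum, and in the notation of forms,
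\begin{equation}
\oint K_k[\Lie_\zeta g]=\oint\left(\zeta\cdot dQ_k-k\cdot dQ_\zeta-Q_{[\zeta,k]}\right)=-\oint K_\zeta[\Lie_kg].
\end{equation}
By (\ref{bulk}) this is $-\Omega^r\oint K_\zeta[h']+O(\eps^3)$. Its average is $O(\eps^3)$, because the leading part of $\zeta$ does not depend on the phases. In the new coordinates $k=\partial_v+(\Omega^\phi-\Omega_H)\partial_\phi+O(\eps^2)$. The remainder contributes $O(\eps^3)$ to $K_H$. The vector $\partial_\phi$ is tangent to the cut, so it contributes only the variation of a Komar integral. On average this is $-(\Omega^\phi-\Omega_H)\,\delta S=0$.

For $\partial_v$, Eq.~(\ref{GNC}) gives, on the horizon, $Q^{v\rho}=\kappa\sqrt q/8\pi$, $\Gamma^\rho_{v\rho}=-\kappa$, $\Gamma^\rho_{IJ}=-\frac12\partial_vq_{IJ}$ and $\Gamma^\gamma_{\gamma v}=\vartheta$. Hence
\begin{eqnarray}
16\pi\,\theta^\rho&=&-2\sqrt q\,\delta(\kappa+\vartheta)-\vartheta\,\delta\sqrt q-\sqrt q\,\sigma^{IJ}\delta q_{IJ},\nonumber\\
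16\pi K^{v\rho}_{\partial_v}&=&2\kappa\,\delta\sqrt q-2\,\delta(\vartheta\sqrt q)+\vartheta\,\delta\sqrt q-\sqrt q\,\sigma^{IJ}\delta q_{IJ}.
\end{eqnarray}
In the second line the third term is $O(\eps^3)$. Since $\kappa$ is uniform and independent of the phases through first order, the first two terms contribute $\kappa\,\delta{\cal A}/8\pi+O(\eps^3)$ to $\av{K_H}$, and $\delta{\cal A}=0$. In the last term $\sigma_{IJ}=M_0\,\dot c_{IJ}$ at first order. The steps that led to (\ref{scri}) now give, up to $O(\eps^3)$,
\begin{equation}
\av{K_H}=-\frac1{32\pi}\left\langle\oint\dot c^{IJ}\delta c_{IJ}\right\rangle=\sum_{a\in H}N_a\,\delta\chi_a .
\label{hor}
\end{equation}

Equations (\ref{avg})--(\ref{scri}) and (\ref{hor}) combine into a first law for the radiating binary at fixed $M$ and $S$,
\begin{equation}
\delta\av{M_B}-\Omega^\phi\,\delta\av{J_B}-\Omega^r\delta I=\av z\,\delta\mu+\sum_aN_a\,\delta\chi_a+O(\eps^3).
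\label{law}
\end{equation}
To integrate it, let $W=\av{M_B}-\Omega^\phi\av{J_B}-\Omega^rI$. The first--order phases $\chi_a$ do not depend on $\mu$, so the mass variation gives $\mu\,\partial W/\partial\mu=\mu\av z+O(\eps^3)$. At $\mu=0$ the spacetime is Kerr, with $M_B=M$, $J_B=S$ and $I=0$. Thus
\begin{equation}
W=M-\Omega^\phi S+{\cal G}+O(\eps^3).
\end{equation}
To the same accuracy, the frequency variations give
\begin{equation}
\av{J_B}=-\frac{\partial W}{\partial\Omega^\phi}+\sum_aN_a\frac{\partial\chi_a}{\partial\Omega^\phi},\qquad
I=-\frac{\partial W}{\partial\Omega^r}+\sum_aN_a\frac{\partial\chi_a}{\partial\Omega^r}.
\end{equation}
Substituting these into $\av{M_B}=W+\Omega^\phi\av{J_B}+\Omega^rI$ yields (\ref{main}) and (\ref{schott}). This completes the derivation.

The balance laws follow by differentiation. Let $F_E^\infty$ and $F_J^\infty$ be the averaged Bondi fluxes. Because the rates (\ref{slow}) do not depend on the phases, averaging commutes with $d/ds$. The remainders in (\ref{main}) depend only on slow variables, so their derivatives are $O(\eps^4)$. The exact Bondi loss formulas then give
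\begin{equation}
\frac d{ds}\left({\cal E}+\ES\right)=-F_E^\infty-\dot M+O(\eps^4),\qquad
\frac d{ds}\left({\cal L}+\LS\right)=-F_J^\infty-\dot S+O(\eps^4).
\label{balance}
\end{equation}
Given the fluxes at infinity and into the hole through order $\eps^3$, these equations fix $\dot\Omega^A$ through order $\eps^2$. They are the complete 1PA balance laws, for quasi--circular and for eccentric orbits.

We have checked the result in three ways. First, relabel null infinity by $u\to u+b$. The cut with a given label is then earlier by $b$, so its Bondi mass and angular momentum must increase by $bF_E^\infty$ and $bF_J^\infty$. The relabeling sends $\chi_a\to\chi_a+b\,\omega_a$ for the modes at infinity. Equation (\ref{schott}) then changes by $b\sum F_a$ and $b\sum mN_a$, as required.

Second, on a quasi--circular orbit the instantaneous frequency of a mode is $\hat\omega_a=m\Omega-\dot\Omega\,d\chi_a/d\Omega+O(\eps^2)$. The mode carries energy and angular momentum at rates proportional to $\hat\omega_a^2$ and $m\hat\omega_a$. The loss formulas alone therefore imply
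\begin{equation}
\dot M_B-\Omega\dot J_B=\dot\Omega\sum_{a\in\infty}N_a\frac{d\chi_a}{d\Omega}+O(\eps^4).
\end{equation}
When absorption is dropped, this is what (\ref{main}) gives. The uncorrected first--law quantities would give zero.

Third, we compare with the near--zone calculation of \cite{Trestini}, for arbitrary eccentricity. Let $\lambda=\ln(2b_0|\omega|)+\gamma_E$, where the constant $b_0$ fixes the slicing. The quadrupole tail, Eq.~(3.4) there, gives $\chi={\rm const}+2M\omega(\lambda-11/12)$. Our formula then predicts
\begin{equation}
\ES^{\rm 4PN}=2M\sum_aF_a\left(\lambda_a+\frac1{12}\right).
\label{4PN}
\end{equation}
Equation (3.11a) of \cite{Trestini} expresses the Schott energy as five terms bilinear in the quadrupole moment. On $e^{-i\omega t}$, the retarded--minus--advanced tail integral in that equation acts as multiplication by $D=-2i\lambda/\omega$, and the retarded--plus--advanced integral as multiplication by $-\pi/|\omega|$. For a slowly modulated signal $f$ with harmonics $f_a$, one has $\av{f\,Df}=\frac12\frac d{dt}\sum_a i\,(dD/d\omega)\,|f_a|^2$, which evaluates the doubly hereditary first term. In units of $2MF_a$, the averages of the five terms are $1-\lambda_a$, $2\lambda_a$, $0$, $0$ and $-11/12$. Their sum agrees with (\ref{4PN}), including the constant.

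The orbital frequency at a given retarded time depends on the slicing, so it is useful to express the quasi--circular result through an observable. Let $\varpi$ be half the instantaneous frequency of the $(2,2)$ mode at infinity, so that $\varpi=\Omega-\tau_{22}\dot\Omega+O(\eps^2)$. At leading order $\dot\Omega\,\partial{\cal E}/\partial\Omega=-\sum_aF_a$. Equations (\ref{main}) and (\ref{circ}) then become
\begin{equation}
M_B=M+{\cal E}(\varpi)+\Delta E+O(\eps^3),\qquad
\Delta E=\sum_aF_a\,(\tau_a-\tau_{22}).
\label{DE}
\end{equation}
The 4.5PN phasing of \cite{BFHLT} used the postulate $\Delta E=0$, which was proved at 4PN order in \cite{Trestini}. Equation (\ref{DE}) explains why it works: at that order only the $(2,\pm2)$ modes contribute. The same calculation shows what replaces it. The first--law function ${\cal E}$ gives the Bondi binding energy through order $\eps^2$, at all PN orders, when it is evaluated at the flux--weighted mean frequency $\sum_aF_a(\hat\omega_a/m)/\sum_aF_a$.

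\begin{table}[htb]
\caption{The test--mass flux fractions $\eta_{\ell m}$ \cite{TTS} and residual phases $\delta_{\ell m}$ \cite{phases}, to the orders that we need, and the delays that follow from (\ref{chi}).}
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c||c|}\hline\hline
$\ell,m$ & $\eta_{\ell m}$ & $\delta_{\ell m}$ & $(\tau_{\ell m}-\tau_{22})/M$\\ \hline
$2,2$ & $1-\frac{107}{21}x+4\pi x^{3/2}$ & $\frac73x^{3/2}+\frac{428\pi}{105}x^3$ & $0$\\ \hline
$2,1$ & $\frac1{36}x-\frac{17}{504}x^2+\frac{\pi}{18}x^{5/2}$ & $\frac23x^{3/2}+\frac{107\pi}{105}x^3$ & $-\frac12-2\ln2-\frac{214\pi}{105}x^{3/2}$\\ \hline
$3,3$ & $\frac{1215}{896}x-\frac{1215}{112}x^2+\frac{3645\pi}{448}x^{5/2}$ & $\frac{13}{10}x^{3/2}+\frac{39\pi}{7}x^3$ & $-\frac75+2\ln\frac32-\frac{38\pi}{105}x^{3/2}$\\ \hline
$3,1$ & $\frac1{8064}x-\frac1{1512}x^2+\frac{\pi}{4032}x^{5/2}$ & $\frac{13}{30}x^{3/2}+\frac{13\pi}{21}x^3$ & $-\frac75-2\ln2-\frac{298\pi}{105}x^{3/2}$\\ \hline
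$3,2$ & $\frac5{63}x^2$ & $\frac23x^{3/2}$ & $-\frac32$\\ \hline
$4,4$ & $\frac{1280}{567}x^2$ & $\frac{14}{15}x^{3/2}$ & $-\frac{21}{10}+2\ln2$\\ \hline
$4,2$ & $\frac5{3969}x^2$ & $\frac7{15}x^{3/2}$ & $-\frac{21}{10}$\\ \hline\hline
\end{tabular}
\end{center}
\label{tab}
\end{table}

We can now expand $\Delta E$ in $x=(M\varpi)^{2/3}$. Inside $\Delta E$ we need not distinguish $\varpi$ from $\Omega$. The modes $(\ell,\pm m)$ together carry the flux $\frac{32}5\eps^2x^5\eta_{\ell m}$ to infinity. For $m>0$ their phases are \cite{phases}
\begin{equation}
\chi_{\ell m}={\rm const}+2mM\Omega\Big[\ln(m\Omega r_1)-\sum_{j=1}^{\ell}\frac1j\Big]+\delta_{\ell m}+O(x^{9/2}).
\label{chi}
\end{equation}
The length $r_1$ is the same for all modes, and cancels from (\ref{DE}). The horizon flux is smaller than the leading flux by a factor $x^4$ \cite{PS}, and does not contribute at the orders kept here. Multiplying the second and fourth columns of Table~\ref{tab} and summing, we find
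\begin{equation}
\Delta E=\frac{\mu^2}Mx^6\left[e_5+e_6\,x+e_{6.5}\,x^{3/2}+O(x^2)\right],
\label{PN}
\end{equation}
with
\begin{eqnarray*}
e_5&=&-\frac{306}{25}-\frac{124}7\ln2+\frac{243}{14}\ln3\simeq-5.450,\\
e_6&=&\frac{11584}{175}+\frac{476828}{2835}\ln2-\frac{972}7\ln3\simeq30.23,\\
e_{6.5}&=&\pi\left(-\frac{120622}{1575}-\frac{734}7\ln2+\frac{729}7\ln3\right)\simeq-109.5 .
\end{eqnarray*}
The subscripts give the PN order relative to the Newtonian binding energy. Since $e_5\ne0$, the postulate fails at 5PN order.

We next find the dephasing of a quasi--circular inspiral. Write ${\cal E}=E_0+E_1$, with $E_0\propto\mu$ and $E_1\propto\mu^2$, and write $F_E^\infty+\dot M=F_0+F_1+O(\eps^4)$, with $F_0\propto\mu^2$ and $F_1\propto\mu^3$. Leading--order energy balance is $dE_0/ds=-F_0$, where we let $M$ and $S$ evolve. We compare it with (\ref{balance}) by expanding $d\psi^\phi/d\Omega=\Omega/\dot\Omega$. Between two fixed frequencies below that of the ISCO, the true orbit gains the extra phase
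\begin{equation}
\Delta\phi=\int_{\Omega_i}^{\Omega_f}\frac{\Omega}{F_0}\left[\frac{F_1}{F_0}\frac{\partial E_0}{\partial\Omega}
-\frac{\partial E_1}{\partial\Omega}-\frac{\partial}{\partial\Omega}\sum_aF_a\tau_a\right]d\Omega+O(\eps).
\label{dephase}
\end{equation}
This is the complete order--$\eps^0$ counterpart of the dephasing studied in \cite{BL}. The first two terms are those on which the models of \cite{Wardell,Mathews} are built. The third is missing from them, and it does not decrease with the mass ratio.

Suppose that a model expresses both the flux and the first--law energy through $\varpi$, so that the 4PN term is already accounted for. The phase of its $(2,2)$ mode must then be corrected by $-2\int\varpi\,d(\Delta E)/F_0$. With $F_0=\frac{32}5\eps^2x^5\left[1-\frac{1247}{336}x+4\pi x^{3/2}+O(x^2)\right]$, this is
\begin{eqnarray}
\Delta\Phi_{22}&=&\left[-\frac34e_5\,x^{5/2}-\frac5{56}\left(7e_6+\frac{1247}{56}e_5\right)x^{7/2}
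-\frac5{64}\left(\frac{15}2e_{6.5}-24\pi e_5\right)x^4+O(x^{9/2})\right]_{x_i}^{x_f}\nonumber\\
&\simeq&\left[4.087\,x^{5/2}-8.056\,x^{7/2}+32.06\,x^4\right]_{x_i}^{x_f}.
\end{eqnarray}

Finally, we consider the practical size of the effect. For the range studied in \cite{BL}, from $x=1/10$ to $x\simeq1/6$, the successive partial sums are $0.033$, $0.021$ and $0.042$ rad. The series has not converged there, so these numbers indicate only an order of magnitude. They suggest that the correction is unimportant for detection, but comparable to the phase accuracy of loud events. Its precise value follows from (\ref{schott}), which requires only first--order amplitudes and their frequency derivatives. We have not carried out that numerical evaluation, and the 1PA fluxes in (\ref{balance}), including the rates of change of the horizon quantities $M$ and $S$, remain separate inputs. Once they are supplied, the energy and angular momentum in the balance laws involve no further approximation at 1PA order.

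\begin{thebibliography}{99}
\bibitem{HF} T.~Hinderer and \'E.~\'E.~Flanagan, Phys.\ Rev.\ D {\bf 78}, 064028 (2008).
\bibitem{BL} L.~M.~Burko and K.~A.~Lackeos, arXiv:1207.2839; K.~A.~Lackeos and L.~M.~Burko, arXiv:1206.1452.
\bibitem{Wardell} B.~Wardell, A.~Pound, N.~Warburton, J.~Miller, L.~Durkan, and A.~Le Tiec, Phys.\ Rev.\ Lett.\ {\bf 130}, 241402 (2023).
\bibitem{Mathews} J.~Mathews, B.~Wardell, A.~Pound, and N.~Warburton, arXiv:2510.16113. The work in preparation cited there is {\it Energy balance and the first law of binary black hole mechanics}, by A.~Pound and collaborators.
\bibitem{flux} N.~Warburton, A.~Pound, B.~Wardell, J.~Miller, and L.~Durkan, Phys.\ Rev.\ Lett.\ {\bf 127}, 151102 (2021); see also B.~Leather {\it et al.}, arXiv:2609.08995.
\bibitem{firstlaw} A.~Le Tiec, L.~Blanchet, and B.~F.~Whiting, Phys.\ Rev.\ D {\bf 85}, 064039 (2012); A.~Le Tiec, E.~Barausse, and A.~Buonanno, Phys.\ Rev.\ Lett.\ {\bf 108}, 131103 (2012); A.~Le Tiec, Phys.\ Rev.\ D {\bf 92}, 084021 (2015).
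\bibitem{Lewis} J.~Lewis, T.~Kakehi, A.~Pound, and T.~Tanaka, arXiv:2507.08081.
\bibitem{TNP} D.~Trestini, Z.~Nasipak, and A.~Pound, arXiv:2601.05223, in particular Eqs.~(2.23)--(2.27).
\bibitem{Ebind} A.~Pound, B.~Wardell, N.~Warburton, and J.~Miller, Phys.\ Rev.\ Lett.\ {\bf 124}, 021101 (2020).
\bibitem{Trestini} D.~Trestini, arXiv:2504.13245.
\bibitem{Rahman} M.~Rahman, M.~Shahzadi, A.~Pound, and J.~Mathews, arXiv:2606.28937.
\bibitem{IW} V.~Iyer and R.~M.~Wald, Phys.\ Rev.\ D {\bf 50}, 846 (1994). For the off--shell form see S.~Hollands and R.~M.~Wald, Commun.\ Math.\ Phys.\ {\bf 321}, 629 (2013).
\bibitem{helical} J.~L.~Friedman, K.~Ury\=u, and M.~Shibata, Phys.\ Rev.\ D {\bf 65}, 064035 (2002); S.~E.~Gralla and A.~Le Tiec, Phys.\ Rev.\ D {\bf 88}, 044021 (2013).
\bibitem{WZ} R.~M.~Wald and A.~Zoupas, Phys.\ Rev.\ D {\bf 61}, 084027 (2000).
\bibitem{MP} J.~Miller and A.~Pound, Phys.\ Rev.\ D {\bf 103}, 064048 (2021).
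\bibitem{local} A.~Pound, Phys.\ Rev.\ D {\bf 86}, 084019 (2012); A.~Pound and J.~Miller, Phys.\ Rev.\ D {\bf 89}, 104020 (2014).
\bibitem{UP} S.~D.~Upton and A.~Pound, Phys.\ Rev.\ D {\bf 103}, 124016 (2021), arXiv:2101.11409.
\bibitem{GJ} E.~Gourgoulhon and J.~L.~Jaramillo, Phys.\ Rep.\ {\bf 423}, 159 (2006).
\bibitem{HWZ} S.~Hollands, R.~M.~Wald, and V.~G.~Zhang, Phys.\ Rev.\ D {\bf 110}, 024070 (2024).
\bibitem{redshift} S.~Detweiler, Phys.\ Rev.\ D {\bf 77}, 124026 (2008); L.~Barack and N.~Sago, Phys.\ Rev.\ D {\bf 83}, 084023 (2011).
\bibitem{delay} E.~P.~Wigner, Phys.\ Rev.\ {\bf 98}, 145 (1955); F.~T.~Smith, Phys.\ Rev.\ {\bf 118}, 349 (1960).
\bibitem{BT} G.~Barnich and C.~Troessaert, JHEP {\bf 12} (2011) 105.
\bibitem{BFHLT} L.~Blanchet, G.~Faye, Q.~Henry, F.~Larrouturou, and D.~Trestini, Phys.\ Rev.\ Lett.\ {\bf 131}, 121402 (2023).
\bibitem{TTS} T.~Tanaka, H.~Tagoshi, and M.~Sasaki, Prog.\ Theor.\ Phys.\ {\bf 96}, 1087 (1996).
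\bibitem{phases} T.~Damour, B.~R.~Iyer, and A.~Nagar, Phys.\ Rev.\ D {\bf 79}, 064004 (2009); R.~Fujita and B.~R.~Iyer, Phys.\ Rev.\ D {\bf 82}, 044051 (2010).
\bibitem{PS} E.~Poisson and M.~Sasaki, Phys.\ Rev.\ D {\bf 51}, 5753 (1995).
\end{thebibliography}

\end{document}
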